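# Exact phase boundaries for impurities in a three-dimensional volume-preserving map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aerosols and bubbles carried by the Arnold-Beltrami-Childress (ABC) map are described by a six-dimensional bailout embedding, whose phase diagram has so far been known only from sampled trajectories. We obtain results that hold on every orbit. Under one explicit inequality between the parameters, the sum of the three largest Lyapunov exponents has the sign of $\alpha-1$, where $\alpha$ is the mass ratio. Every bubble orbit is then chaotic, and aerosol clouds lose volume exponentially. The inequality covers most of the numerically explored bubble regime, and it is sharp at $C=0$, $\alpha=1$. When one amplitude vanishes, $\alpha=1$ is the exact boundary of hyperchaos within this region. For general amplitudes we give an explicit region with three positive exponents on every orbit. We also show that bubbles are not always hyperchaotic. Arbitrarily near every $(A,B,0)$ with $AB<4$, there are open parameter sets in which an open set of bubble orbits has exactly one positive exponent. At weak dissipation, bubbles can even have stable fixed points.

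## I. Introduction

Small particles whose density differs from that of the surrounding fluid do not follow the fluid parcels. Their motion obeys the Maxey-Riley equation [1], and is dissipative even in an incompressible flow. The resulting clustering has been studied through weak-inertia expansions, Lyapunov dimensions and slow manifolds [2].

Bailout embeddings are discrete-time models of this motion. They were developed for neutrally buoyant particles, including those in the ABC map [3], and were extended to other densities by Motter, Lai and Grebogi [4]. Thyagu and Gupte studied the embedded standard map, and found periodic, chaotic and mixing regimes [5].

Das and Gupte [6] computed the phase diagram of the embedded ABC map. At $(A,B,C)=(2,1.3,0.05)$ they found that the whole bubble regime was hyperchaotic, meaning that at least two Lyapunov exponents were positive. The aerosol regime was periodic or chaotic, apart from a hyperchaotic tongue at low dissipation. Their later work treats transport in the same system [7]. These findings are numerical, and we know of no proof of any part of this phase diagram.

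Here we prove that aerosols and bubbles are separated by a sign law, valid for every orbit and at amplitudes that need not be small. We give conditions under which hyperchaos follows, and construct attractors on which it fails.

Section II defines the map, and Section III gives a criterion for gaps in its Lyapunov spectrum. The sign law is proved in Section IV and applied to the phase diagram in Section V. Section VI contains the counterexamples, and Section VII concludes.

## II. The embedded ABC map

Let $A,B,C\ge0$ be the amplitudes, $\alpha\ge0$ the mass ratio and $\gamma>0$ the dissipation parameter. Put
$$b=e^{-\gamma},\qquad \epsilon=b(\alpha-1).$$
Aerosols have $\epsilon<0$ and bubbles have $\epsilon>0$. With $X=(x,y,z)$, the six-dimensional map of Ref. [6] is
$$
\begin{aligned}
x_{n+1}&=x_n+A\sin z_n+C\cos y_n+\delta^x_n,\\
y_{n+1}&=y_n+B\sin x_{n+1}+A\cos z_n+\delta^y_n,\\
z_{n+1}&=z_n+C\sin y_{n+1}+B\cos x_{n+1}+\delta^z_n,\\
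\delta_{n+1}&=b\,\delta_n+\epsilon X_{n+1}.
\end{aligned}\tag{1}
$$
All variables are reduced to $[0,2\pi)$. Since $\epsilon X$ is not periodic, the map is discontinuous across the coordinate planes. Its Jacobian is given everywhere by one smooth formula.

A tangent vector $v=(\xi,\eta)$ to $(X,\delta)$ evolves according to
$$
\xi_i'=\xi_i+\eta_i+f_i,\qquad \eta_i'=b\eta_i+\epsilon\xi_i',\qquad
f_i=\sum_{j>i}V_{ij}\xi_j+\sum_{j<i}V_{ij}\xi_j',\tag{2}
$$
where
$$
V=\begin{pmatrix}0&-C\sin y_n&A\cos z_n\\ B\cos x_{n+1}&0&-A\sin z_n\\ -B\sin x_{n+1}&C\cos y_{n+1}&0\end{pmatrix}.
$$
We call a linear map (2) *admissible* if $V$ is any complex matrix with zero diagonal whose entries in columns 1, 2, 3 are bounded in modulus by $B$, $C$, $A$. Each of the three successive updates in (2) has determinant $b$, so an admissible map has determinant $b^3$.

Let $\sigma_1\ge\dots\ge\sigma_6$ be the singular values of the $N$-step Jacobian. We write
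$$\lambda_j=\lim N^{-1}\ln\sigma_j,\qquad \Lambda=\lambda_1+\lambda_2+\lambda_3=\lim N^{-1}\ln(\sigma_1\sigma_2\sigma_3).$$
If a limit does not exist, an inequality asserted for every orbit applies to both the upper and the lower limit.

When $V=0$, each pair $(\xi_i,\eta_i)$ has the characteristic polynomial
$$P(s)=s^2-(1+b+\epsilon)s+b.$$
We denote its roots by $s_\pm$. The response to a forcing $f_i\propto s^n$ is $\xi_i=f_i/D(s)$, with
$$D(s)=\frac{P(s)}{s-b}=s-1-\frac{\epsilon s}{s-b}.$$

## III. Gaps in the Lyapunov spectrum

For $r>0$, let $\rho(r)$ be the spectral radius of
$$\Gamma=\begin{pmatrix}0&C&A\\ rB&0&A\\ rB&rC&0\end{pmatrix}.$$
It is the largest real root of
$$\rho^3=r(AB+BC+CA)\rho+r(1+r)ABC.$$

We use the classical method of increasing quadratic forms [8]. The form comes from the strict Kalman-Yakubovich-Popov (KYP) lemma [9], which states the following. Let $L$ be a real matrix with no eigenvalue on $|s|=r$, let $g$ be a real vector, and let $H(v,f)$ be a real quadratic form, extended as a Hermitian form. Suppose that $H((s-L)^{-1}g,1)>0$ on $|s|=r$. Then there is a real quadratic form $Q_0$ such that $Q_0(Lv+gf)-r^2Q_0(v)+H(v,f)$ is positive definite.

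**Lemma.** *Suppose that $P\neq0$ and $|D|>\rho(r)$ on $|s|=r$, a pole of $D$ being allowed. Let $k$ be three times the number of roots of $P$ outside this circle. Let $J$ be any product of $N$ admissible maps. The following hold with constants independent of $J$ and $N$.*

*(a) There is a form $Q$ of signature $(k,6-k)$ such that every admissible map satisfies*
$$Q(v')-r^2Q(v)\ge c|v|^2,\qquad c>0.\tag{3}$$

*(b) Exactly $k$ eigenvalues of $J$ have modulus above $r^N$, and the rest have modulus below it. For some $r_-<r<r_+$, we have $\sigma_j\ge\mathrm{const}\;r_+^N$ for $j\le k$ and $\sigma_j\le \mathrm{const}\;r_-^N$ for $j>k$.*

*(c) Let $k=3$, let $J$ be real, and let $\Pi$ be the product of its three largest eigenvalues. Then $\sigma_1\sigma_2\sigma_3$ equals $|\Pi|$ up to bounded factors. So does the volume expansion of $J$ on any 3-plane on which $Q\ge0$.*

*Proof.* After enlarging the amplitudes slightly, we may assume that they are positive. Then $\Gamma$ has positive right and left eigenvectors $p$ and $l$ for $\rho=\rho(r)$. Put $w_i=l_i/p_i$. Let $\hat\xi_{ij}$ be $\xi_j$ for $j>i$ and $\xi'_j/r$ for $j<i$. The Cauchy-Schwarz inequality gives
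$$|f_i|^2\le\rho\, p_i\sum_j\Gamma_{ij}|\hat\xi_{ij}|^2/p_j.$$
Multiplying by $w_i$ and summing, we obtain constants $a_j,a_j'\ge0$ with
$$\sum_i w_i|f_i|^2\le\sum_j\left(a_j|\xi_j|^2+a_j'|\xi_j'|^2/r^2\right),\qquad a_j+a_j'=\rho^2w_j.\tag{4}$$

Apply the KYP lemma to a single pair $(\xi_j,\eta_j)$, with $H=|f|^2-\rho^2|\xi|^2$. Its hypothesis is $|D|>\rho$. Define
$$Q(v)=\sum_j\left[w_jQ_0(\xi_j,\eta_j)+a_j'|\xi_j|^2/r^2\right].$$
Then
$$Q(v')-r^2Q(v)\ge c|v|^2+\sum_j\left[w_j(\rho^2|\xi_j|^2-|f_j|^2)+a_j'\left(|\xi_j'|^2/r^2-|\xi_j|^2\right)\right].$$
The sum is nonnegative by (4), which proves (3).

The matrix $J/r^N$ strictly increases $Q$, so it has no eigenvalue of modulus one. Forward iteration shows that $Q$ is negative on its stable subspace, and backward iteration shows that $Q$ is positive on its unstable subspace. Their dimensions are therefore the signature of $Q$. Taking $V=0$ identifies this signature as $(k,6-k)$.

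Inequality (3) persists when $r$ is replaced by nearby numbers $r_\pm$. Fix a positive $k$-plane $E^+$ and a negative $(6-k)$-plane $E^-$. Iterating (3) with $r_+$ on $E^+$, and with $r_-$ on $F=J^{-1}E^-$, gives the bounds on $\sigma_j$.

For (c), iteration of (3) gives $Q(v)\le-c|v|^2/r^2$ on $F$. Hence any 3-plane $E$ with $Q\ge0$ is uniformly transverse to $F$. Likewise, $JE$ is uniformly transverse to $JF=E^-$. The product of the volume expansions on $E$ and $F$ is thus $b^{3N}$, up to bounded factors. All such planes $E$ therefore expand comparably, and one of them is the dominant eigenspace, which expands by $|\Pi|$. Finally, the positive 3-planes form an open set, so finitely many of them span $\bigwedge^3\mathbb R^6$. This bounds $\sigma_1\sigma_2\sigma_3=\|\bigwedge^3J\|$. ∎

## IV. The aerosol and bubble regimes

Define $m>0$ by
$$m^2=(1-b)^2+\epsilon\,(1\pm\sqrt b)^2,$$
with the upper sign for bubbles and the lower sign for aerosols. Our basic condition is $m>\rho(b)$, that is,
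$$\boxed{\,m^3>b\,(AB+BC+CA)\,m+b(1+b)\,ABC.\,}\tag{5}$$

**Theorem 1.** *If (5) holds, then on every orbit $\Lambda$ has the sign of $\alpha-1$. For $\alpha\ne1$ it is bounded away from zero, uniformly over orbits. For bubbles, with $\rho=\rho(b)$ and $s_+>1$ the larger root of $P$,*
$$\frac{m^2-\rho^2}{m^2+\rho^2}\;\le\;\frac{\Lambda}{3\ln s_+}\;\le\;\frac{m^2+\rho^2}{m^2-\rho^2}.\tag{6}$$

In particular, the Kaplan-Yorke dimension is below 3 for aerosols and above 3 for bubbles. The result holds however close $\alpha$ is to 1, and whether the fluid orbits are regular or chaotic.

The six exponents add up to $3\ln b$. The sign of $\Lambda$ is therefore settled once we know on which side of $\ln b$ the three smallest lie. This leads us to take $r=b$ in the Lemma. For $s=be^{i\theta}$,
$$e^{-i\theta/2}D(s)=-(1-b)\cos\tfrac\theta2+i\left[(1+b)\sin\tfrac\theta2+\frac{\epsilon}{2\sin(\theta/2)}\right].$$
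The inequality between arithmetic and geometric means then gives
$$|D|^2=(1-b)^2+\epsilon(1+b)+4b\sin^2\tfrac\theta2+\frac{\epsilon^2}{4\sin^2(\theta/2)}\ \ge\ m^2.$$
Also $P(b)=-\epsilon b$. Under (5), the Lemma thus applies at $r=b$ whenever $\alpha\ne1$. We complete the proof for each regime in turn.

### A. The aerosol regime: Contraction of volumes

Here $P(1)>0$, $P(-1)>0$ and $s_+s_-=b<1$, so both roots lie inside the unit circle. Since their product is $b$, both have modulus greater than $b$. Thus $k=6$, and
$$\sigma_1\sigma_2\sigma_3=\frac{b^{3N}}{\sigma_4\sigma_5\sigma_6}\le\mathrm{const}\,(b/r_+)^{3N},\qquad r_+>b.$$
This proves that $\Lambda<0$.

Suppose that aerosols are released throughout the cell with $\delta_0=0$. We can apply the last bound to each smooth piece of this three-dimensional set. The positions occupied by all the particles at time $N$ then have total volume at most $\mathrm{const}\,(b/r_+)^{3N}$.

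### B. The bubble regime: Chaos on every orbit

Here $P(b)<0$ and $P(1)<0$, so $0<s_-<b<1<s_+$ and $k=3$.

Fix an orbit segment of length $N$, and multiply all its matrices $V$ by a complex number $t$. (Complex parameters were used in a similar way for dominated matrix products by Ruelle [10].) The radius $\rho$ is homogeneous of degree one in the amplitudes, so the Lemma applies for $|t|<m/\rho$. On this disc $\Pi(t)$ is holomorphic. The other three eigenvalues have modulus below $b^N$ and the determinant is $b^{3N}$, so $|\Pi(t)|>1$. Hence
$$\phi(t)=N^{-1}\ln\Pi(t)$$
has positive real part, with $\phi(0)=3\ln s_+$.

Reversing the sign of $(\xi_i,\eta_i)$ leaves $\Pi$ unchanged, and reverses the entries in row $i$ and column $i$ of each $V$. Since the diagonal of $V$ vanishes, $\Pi$ has no term linear in these entries. Thus $\phi'(0)=0$. Schwarz's lemma for a double zero gives
$$\left|\frac{\phi(1)-\phi(0)}{\phi(1)+\phi(0)}\right|\le\frac{\rho^2}{m^2}.$$
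It follows that $\mathrm{Re}\,\phi(1)/\phi(0)$ lies between the bounds in (6). Part (c) of the Lemma now proves (6).

The instability also makes the symbolic motion unpredictable. Call the sequence of multiples of $2\pi$ subtracted in (1) the *itinerary*, and let $h>0$ be the lower bound on $\Lambda$ given by (6).

**Corollary.** *For bubbles satisfying (5), the initial states sharing any given itinerary of length $N$ have volume at most $\mathrm{const}\;e^{-hN}$. Almost no orbit has an eventually periodic itinerary.*

*Proof.* Slice this set of states by translates of $E^+$. By the mean value theorem, the difference of two states with the same itinerary evolves by admissible maps. For two states in one slice it therefore keeps $Q>0$. The $N$-th iterate, followed by projection along $E^-$, is thus injective on the slice. Its image is bounded, and its Jacobian is at least $\mathrm{const}\;e^{hN}$ by part (c). Integration over the slices gives the bound. There are only countably many eventually periodic itineraries, and each has volume zero. ∎

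### C. Neutral particles: Sharpness of the threshold

For $\alpha=1$ we have $D=s-1$. The Lemma applies with $k=3$ at any $r$ slightly above $b$. Three eigenvalues of $J$ equal $b^N$, so $\Pi=1$ and $\Lambda=0$. This completes the proof of Theorem 1. ∎

At $C=0$ and $\alpha=1$, condition (5) reads $AB<4\sinh^2(\gamma/2)$. This threshold cannot be improved. The invariant circle $(x,z)=(\pi/2,\pi)$, $\delta=0$ has exponents $\chi,0,-\chi,-\gamma,-\gamma,-\gamma$, where $AB=4\sinh^2(\chi/2)$. If the inequality is reversed, then $\Lambda=\chi-\gamma>0$ and the sign law fails.

## V. The phase diagram

**Theorem 2.** *(a) Suppose that (5) holds and that $ABC=0$. On every orbit whose exponents exist, $\lambda_2$ has the sign of $\alpha-1$. Such an orbit is hyperchaotic if and only if the particle is a bubble.*

*(b) For arbitrary amplitudes put $\rho_1=\rho(1)$. Suppose that $\epsilon>\rho_1(1-b)$ and*
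$$(1-b)^2+\epsilon(1+b)+2\sqrt{b\,[\epsilon^2-\rho_1^2(1-b)^2]}>b\rho_1^2.\tag{7}$$
*Then $\lambda_3>0>\lambda_4$ on every orbit.*

*Proof.* (a) If $C=0$, the plane $(\xi_2,\eta_2)$ is invariant under (2). The same holds for the third pair if $A=0$, and for the first pair if $B=0$. When the exponents exist, they are the growth rates of tangent vectors, counted with multiplicity [10]. Two of them are therefore $\ln|s_\pm|$, and the remaining four add up to $2\ln b$.

For bubbles, exactly three exponents lie below $\ln b$, and $\ln s_-$ is one of them. So two of the remaining four lie below $\ln b$, and the other two have a positive sum. Together with $\ln s_+>0$, this gives $\lambda_2>0$.

For aerosols, all four exceed $\ln b$, so the largest two have a negative sum. Since $\ln|s_\pm|<0$, at most one exponent is nonnegative. For $\alpha=1$ the spectrum has the form $\chi,0,-\chi,-\gamma,-\gamma,-\gamma$, so $\lambda_2=0$.

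(b) On $|s|=1$, with $t=|s-1|^2$, we have
$$|P|^2-\rho_1^2|s-b|^2=bt^2+\left[(1-b)^2+\epsilon(1+b)-b\rho_1^2\right]t+\epsilon^2-\rho_1^2(1-b)^2.$$
The hypotheses make this positive for all $t\ge0$. The Lemma applies with $r=1$ and $k=3$. ∎

We now evaluate these conditions at the amplitudes of Ref. [6]. With $\hat m=m/\sqrt b$, condition (5) becomes
$$\hat m^2>AB+BC+CA+2ABC\cosh(\gamma/2)/\hat m.\tag{8}$$
For all $\alpha\ge0$,
$$\hat m^2\ge4\sinh^2(\gamma/2)\left[1-(1+e^{\gamma/2})^{-2}\right].$$
With this bound inserted, the left side of (8) increases with $\gamma$ and the right side decreases. It is therefore enough to check one value of $\gamma$.

For smaller $\gamma$ and $\alpha>1$, we use
$$\hat m^2\ge4(1-\sqrt b)^2+(\alpha-1)(1+\sqrt b)^2\ge\frac{16(\alpha-1)}{\alpha+3}.$$
The table lists the resulting sufficient ranges. Bounds on the two sides of (8) are shown in parentheses.

| $(A,B,C)$ | Sign law for all $\alpha\geq 0$ | Sign law for all $\gamma>0$ |
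|---|---|---|
| $(2,\,1.3,\,0.05)$ | $\gamma\ge1.7$ $\;(3.32>2.97)$ | $\alpha\ge2$ $\;(3.20>2.97)$ |
| $(2,\,1.5,\,0.16)$ | $\gamma\ge1.9$ $\;(4.45>4.24)$ | $\alpha\ge2.5$ $\;(4.36>4.25)$ |
| $(1.5,\,0.08,\,0.16)$ | $\gamma\ge0.8$ $\;(0.56>0.43)$ | $\alpha\ge1.12$ $\;(0.46>0.44)$ |

### A. The two-action case

Condition (5) survives any decrease of the amplitudes, so the second row covers all the two-action examples of Ref. [6].

At $(2,1.3,0.05)$, every bubble orbit is chaotic outside the rectangle $1<\alpha<2$, $\gamma<1.7$. At the point $(\alpha,\gamma)=(1.1,2.82)$, where coexisting attractors were reported, (6) gives $0.012\le\Lambda\le0.029$ on all of them. Since $\rho_1<1.71$, Theorem 2(b) gives three positive exponents on every orbit for $\alpha\ge2$, $\gamma\le0.3$.

In the limit $C=0$, Theorem 2(a) proves the observed pattern of hyperchaos throughout the region (5). In particular, it confines any hyperchaotic aerosol tongue to low dissipation.

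### B. The one-action case

The bubble regime at $(1.5,0.08,0.16)$ was scanned in Ref. [6] along $\alpha=1.25$. Theorem 1 gives chaos on every orbit for all $\alpha\ge1.12$ and all $\gamma>0$. Since $\rho_1<0.66$, every orbit has three positive exponents for $\alpha\ge1.25$, $\gamma\le0.3$.

## VI. Bubbles without hyperchaos

### A. Attractors with one positive exponent

Theorem 2(a) and the numerical phase diagram both suggest that bubbles remain hyperchaotic for small $C$. This is false in general, even for typical initial conditions and strong dissipation.

**Theorem 3.** *Let $A_0,B_0>0$ with $A_0B_0<4$, and prescribe either $\gamma>0$ or $\alpha>1$. There are amplitudes $(A,B,C)$ arbitrarily close to $(A_0,B_0,0)$, and a value of the remaining parameter in the bubble regime, with the following property. The map (1) has a forward invariant set with nonempty interior, on which every orbit satisfies $\lambda_1>0>\lambda_2$. This persists under small changes of all five parameters.*

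The theorem applies to all the pairs $(A,B)$ used in Ref. [6].

We construct a periodic fluid orbit that has one weakly unstable direction and one point on the plane $y=0$. The discontinuity at that plane then acts as a restoring relay. Trapping of this kind is known as micro-chaos in digital control [11].

*Proof.* Put $u=x-3\pi/2$ and $w=z-\pi$. The fluid map becomes
$$
\begin{aligned}
u_{n+1}&=u_n-A\sin w_n+C\cos y_n,\\
y_{n+1}&=y_n-B\cos u_{n+1}-A\cos w_n,\\
w_{n+1}&=w_n+B\sin u_{n+1}+C\sin y_{n+1}.
\end{aligned}\tag{9}
$$
At $C=0$, the variables $(u,w)$ obey an area-preserving map with an elliptic fixed point at the origin.

**Step 1: Choice of a resonance.** We may assume that $A_0\ne B_0$. Then $\omega=A+B$ and $\theta\in(0,\pi)$, defined by $AB=2-2\cos\theta$, are local coordinates for $(A,B)$.

Choose a large prime $k$. A change of at most $2\pi/k$ in $\theta$ arranges that $k\theta\equiv\omega \pmod{2\pi}$. By Dirichlet's theorem there are arbitrarily large $q\equiv2 \pmod k$ with $q-1$ prime. The reduced fractions with denominator $q$ become dense as $q\to\infty$. Hence, at some $(A_*,B_*)$ arbitrarily near $(A_0,B_0)$,
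$$\theta=2\pi p/q,\qquad \omega\equiv k\theta \pmod{2\pi},\qquad \gcd(kp,q)=1,\qquad q>2k.$$

From now on $\theta$ and $\omega$ have these fixed values, and $\zeta=e^{i\theta}$. The number $K_*=A_*B_*$ is algebraic, while $A_*+K_*/A_*$ is a nonzero rational multiple of $\pi$. Thus $A_*$ is transcendental.

**Step 2: An elliptic orbit of period $q$ at $C=0$.** Put $K=AB$. In Birkhoff coordinates $(u,w)=\Phi(Z,\bar Z)$, with $u=Z+\bar Z+\cdots$, the planar map is
$$Z\mapsto Ze^{i\Theta(|Z|^2)}+\beta\bar Z^{\,q-1}+O(|Z|^q).\tag{10}$$
All terms depend analytically on the parameters. The map has no quadratic terms, and the cubic terms of the sines give
$$2-2\cos\Theta=K\left[1-\tfrac12(1+B/A)|Z|^2\right]+O(|Z|^4).$$
The twist $\Theta'(0)$ is therefore nonzero.

We next show that $\beta\ne0$ at the resonance. Treat $Z$ and $\bar Z$ as independent, and write $\Phi(Z,0)=(u(Z),w(Z))$ and $W=Aw$. By (10),
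$$u(\zeta Z)-u(Z)=-A\sin(W/A),\qquad W(Z)-W(Z/\zeta)=K_*\sin u$$
through order $q-2$. If $\beta=0$, these equations also hold at order $q-1$. Let $[Z^j]$ denote a Taylor coefficient. Eliminating the term linear in $W$ gives
$$d_j\,[Z^j]u=F_j,\qquad d_j=\zeta^{-j}(\zeta^{j+1}-1)(\zeta^{j-1}-1),$$
$$F_j=(1-\zeta^{-j})[Z^j]\big(W-A\sin(W/A)\big)-K_*[Z^j](\sin u-u).$$
Here $F_j$ involves only lower coefficients. By induction, $F_j$ and the coefficients of $u$ and $W$ are polynomials in $1/A$ over $\mathbb Q(\zeta)$.

Let $j$ be either of the primes $k$ and $q-1$, and consider the constant terms of these polynomials. Since $\prod_{n=1}^{q-1}(1-\zeta^n)=q$, the numbers $d_2,\dots,d_{q-2}$ are units in the ring
$$\mathcal O=\mathbb Z\Big[\zeta,\ \frac1{q\,(j-1)!}\Big].$$
At $1/A=0$, the coefficients of $u$ below order $j$ therefore lie in $\mathcal O$. Consequently $[Z^j](\sin u-u)$ equals $\pm1/j!$ plus an element of $\mathcal O$. It cannot vanish, because $1/j\notin\mathcal O$.

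Thus $F_{q-1}$ and $[Z^k]u$ are polynomials with nonzero constant terms. As $A_*$ is transcendental, $F_{q-1}\ne0$ at the resonance. Since $d_{q-1}=0$, this forces $\beta\ne0$.

Meyer's theorem [12] states that, for $q\ge5$ with nonzero twist and $\beta\ne0$, one elliptic and one hyperbolic orbit of period $q$ bifurcate as $\Theta(0)$ crosses $\theta$ transversally. We take the elliptic orbit, and write its initial point as $Z_0=ae^{i\varphi}$. The periodicity conditions are
$$\Theta(a^2)-\theta=O(a^{q-2}),\qquad \mathrm{Re}\,(\beta\zeta^{-1}e^{-iq\varphi})=O(a)+O(K-K_*).$$
By the implicit function theorem, $\varphi$ and $K$ are analytic in $(a,A)$. Moreover,
$$K=K_*+\tfrac12K_*(1+K_*/A^2)a^2+O(a^3),\qquad Z_n=Z_0\zeta^n+O(a^{q-1}).\tag{11}$$

Over one period, $y$ decreases by $Y=\sum_n(B\cos u_n+A\cos w_n)$. At $a=0$ this equals $q(A+K_*/A)$, whose derivative at $A_*$ is nonzero. We can therefore choose $A=A_*+O(a^2)$ so that $Y=q\omega\in2\pi\mathbb Z$. The orbit is then periodic in $y$ as well, for any initial value $y_0$.

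**Step 3: A nonzero locking coefficient.** Let a dot denote the derivative $A\partial_A+B\partial_B$ of the planar periodic orbit. We claim that, for small $a>0$,
$$M=\sum_{n=0}^{q-1}(\dot u_n-i\dot w_n)e^{iy_n}\ne0.$$

By (11), $a^2\dot Z_0=Z_0[c_0+O(a)]$ with $c_0\ne0$. Also, the operator $a^2(A\partial_A+B\partial_B)$ does not lower the order in $a$ of an analytic remainder.

Write $y_n=y_*-n\omega+\psi_n$, where $\psi_n=O(a^2)$ is periodic with zero mean. Then $e^{iy_n}=e^{iy_*}\zeta^{-kn}e^{i\psi_n}$. Expand $a^2(\dot u_n-i\dot w_n)e^{i\psi_n}$ in the monomials $(Z_0\zeta^n)^j(\bar Z_0\zeta^{-n})^l$. The sum over $n$ retains only those with $j-l\equiv k\pmod q$. Since $q>2k$, the unique such monomial of lowest degree has $(j,l)=(k,0)$. Hence
$$a^2M=q\,c_0\,e^{iy_*}Z_0^k\,[G+O(a)],\qquad G=[Z^k]\left\{Z\,\big(u'(Z)-iw'(Z)\big)e^{i\psi(Z)}\right\}.$$
Here $\psi(0)=0$ and, through order $k$,
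$$\psi(\zeta Z)-\psi(Z)=B\,[1-\cos u(\zeta Z)]+A\,[1-\cos w(Z)].$$

Since $B=K_*/A$ and $w=W/A$, the coefficients of $w$ and $\psi$ are polynomials in $1/A$ without constant term. So $G$ is a polynomial in $1/A$ with algebraic coefficients, and its constant term is that of $k[Z^k]u$. This is nonzero by Step 2. Transcendence of $A_*$ gives $G\ne0$, which proves the claim.

Fix such a small $a$. The points $y_n$ are nearly equally spaced around the circle. Subtracting $y_j$ from all of them multiplies $M$ by $e^{-iy_j}$, and for some $j$ the result has positive real part. After relabeling, we have $y_0=0$, $\mathrm{Re}\,M>0$, and $y_n\not\equiv0$ for $0<n<q$.

**Step 4: The fluid orbit at $C>0$.** The planar orbit has no multiplier equal to 1. For small $C$ and $y_0$ there is therefore a unique nearby $(u_0,w_0)$ that returns to itself after $q$ steps of (9). Put $\Omega=y_q-y_0+q\omega$.

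The derivatives $(\tilde u_n,\tilde w_n)$ of this solution with respect to $C$, at $C=0$, satisfy
$$\tilde u_{n+1}-\tilde u_n+A\cos w_n\,\tilde w_n=\cos y_n,\qquad \tilde w_n-\tilde w_{n-1}-B\cos u_n\,\tilde u_n=\sin y_n.$$
The pair $(\dot u_n,\dot w_n)$ satisfies the same equations with right sides $-A\sin w_n$ and $B\sin u_n$. Summation by parts gives
$$\partial_C\Omega=\sum_n(B\sin u_n\,\tilde u_n+A\sin w_n\,\tilde w_n)=\sum_n(\dot u_n\sin y_n-\dot w_n\cos y_n).$$

From here on we vary $A$ along the curve $B=K(a,A)/A$, on which $\partial_A\Omega\ne0$. An $O(C)$ change of $A$ makes $\Omega=0$ at $y_0=0$. This gives a periodic fluid orbit $X_n^*$, along which
$$\partial_{y_0}\Omega=C\,\mathrm{Re}\,M+O(C^2).$$

Let $T$ be its monodromy matrix and $T_2$ the $(u,w)$ block. The Schur complement formula gives $\det(T-I)=\det(T_2-I)\,\partial_{y_0}\Omega$. Since $\det T=1$, the multipliers $\mu,\nu,\bar\nu$ satisfy
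$$\mu=1+C\,\mathrm{Re}\,M+O(C^2),\qquad |\nu|=\mu^{-1/2}.\tag{12}$$

**Step 5: Trapping the bubbles.** Suppose first that $\gamma$ is prescribed. Define $\delta_{-1}$ by $\delta_0=b\delta_{-1}+\epsilon X_0$, and use the scaled variable
$$v=\epsilon^{-1}(X_0-X_0^*,\ \delta_{-1}),$$
where the difference is taken locally on the torus. Let $\ell(v)$ be its $y$ component. Put $S=1$ if $\ell(v)\ge0$, and $S=-1$ otherwise.

The representative of $y_0$ in $[0,2\pi)$ is $\pi-\pi S+O(\epsilon)$. No other discontinuity is met during the period. If we shift $A$ by $\epsilon\tau$, the $q$-step map is
$$v\mapsto Lv+e_0+\tau e_1-\pi Sg+O(\epsilon),$$
uniformly on bounded sets. The matrix $L$ is block triangular with diagonal blocks $T$ and $b^qI$. The vectors $e_0,e_1$ are constant, and $g$ is the response to a unit increment of $\delta_0^y$.

Let $v_*=(I-L)^{-1}(e_0+\tau e_1)$. The derivative of $\ell(v_*)$ with respect to $\tau$ is $-\partial_A\Omega/\partial_{y_0}\Omega\ne0$. Choose $\tau$ so that $\ell(v_*)=0$, and move the origin to $v_*$. The map becomes
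$$v\mapsto Lv-\pi Sg+O(\epsilon).\tag{13}$$

Split $v$ and $g$ into components $v_j$ and $g_j$ in the eigenspaces of $L$, indexed by $j\in\{\mu,\nu,\bar\nu,b^q\}$. Put $R_j=\ell(g_j)$. These numbers are smooth in $C$, because the four eigenvalues stay distinct. At $C=0$ the variable $y$ does not act on $x$ or $z$, so
$$\ell(L^{n-1}g)=\frac{1-b^{qn}}{1-b}.$$
It follows that $R_\mu=(1-b)^{-1}+O(C)$ and $R_\nu=O(C)$.

For the three stable eigenvalues define
$$H_j=\frac{\pi|R_j|+C}{1-|j|},\qquad H=\sum_{j\neq\mu} H_j,\qquad U=\mu H+\pi R_\mu+1.$$
By (12), $H$ and $U$ stay bounded as $C\to0$. Fix $C>0$ so small that $(\mu-1)U<\pi R_\mu$. Consider the compact neighborhood of the origin given by
$$|\ell(v_\mu)|\le U,\qquad |\ell(v_j)|\le H_j,\qquad |v_j|\le\frac{\pi|g_j|+1}{1-|j|}\quad(j\ne\mu).$$

Without its error term, (13) maps this set into itself with a positive margin:

- The bounds for $j\ne\mu$ follow from the triangle inequality.
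- If $|\ell(v_\mu)|\le H$, the new value of $\ell(v_\mu)$ has modulus at most $U-1$.
- If $H<\ell(v_\mu)\le U$, then $S=1$. The new value lies between $-\pi R_\mu>-U$ and $\mu U-\pi R_\mu<U$. The negative case is symmetric.

The set is therefore invariant for small $\epsilon>0$. We intersect it with the forward invariant condition $\delta_{-1}\ge0$, so that $\delta$ is never reduced modulo $2\pi$. The interior remains nonempty, since the detachment components of $v_*$ are geometric sums of positive coordinates.

On this set the $q$-step Jacobian is $L+O(\epsilon)$. The form $|v_\mu|^2-\sum_{j\ne\mu}|v_j|^2$ satisfies (3) with $r=1$ for $L$, and hence for all nearby matrices. As in the Lemma, this gives $\lambda_1>0>\lambda_2$.

If $\alpha$ is prescribed instead, we let $\gamma\to\infty$. Then $b=O(\epsilon)$, and the same proof applies with $b=0$ in the leading terms of (13). In either case all margins are strict, so the conclusion persists under small changes of the parameters. ∎

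### B. Stable fixed points

Without condition (5), bubbles need not be chaotic at all.

**Proposition.** *There is an open set of parameters with $A,B>1>C>0$ and $\alpha>1$ for which (1) has an asymptotically stable fixed point.*

*Proof.* Take a small $c>0$ and put $c'=-\pi c/(\pi-c)$, so that $\pi(c+c')=cc'$. Define the amplitudes and a point $X$ by
$$A(\sin z,\cos z)=(2\pi-c',\,2c),\quad B(\sin x,\cos x)=(-2c,\,2\pi-c),\quad C(\sin y,\cos y)=(c,\,c').$$
Then $X$ is a fixed point of the fluid map modulo $2\pi$, and it lies off the discontinuities.

At a fixed point of (1), the multipliers other than $b$ solve
$$\chi(s)=D^3-\kappa sD-t_1s-t_2s^2=0,$$
where
$$\kappa=\sum_{i<j}V_{ij}V_{ji},\qquad t_1=-ABC\sin x\sin y\sin z,\qquad t_2=ABC\cos x\cos y\cos z.$$
At our point, $\kappa=8c^2+O(c^3)$ and $t_2=-t_1=-4\pi c^2+O(c^3)$. For $\epsilon=0$,
$$\chi=(s-1)\left[(s-1)^2-(\kappa+t_2)s\right].$$
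Since $8<4\pi$, the roots are $1,\nu,\bar\nu$, with $\nu$ nonreal and $|\nu|=1$.

For $\epsilon\ge0$, a fixed point has $\delta=\epsilon X/(1-b)$. The fixed-point equations are linear in $(A,B,C)$, with determinant $(t_2-t_1)/ABC\ne0$. We may thus take $X$ and $\epsilon$ as free parameters.

Let $\Pi$ be the product of the three continued roots. It equals 1 identically at $\epsilon=0$. Differentiating the roots and summing residues gives
$$\partial_\epsilon\ln\Pi=\sum_{\chi(s)=0}\frac{3(s-1)^2-\kappa s}{(s-b)\chi'(s)}=\frac{3(1-b)^2-\kappa b}{(1-b)|b-\nu|^2}.$$
This is negative for sufficiently small $\gamma$, which we now fix.

At $\epsilon=0$, the real root $\mu$ varies with $x$ at a nonzero rate, because $\chi(1)=-t_2(1-\tan x\tan y\tan z)$. We can therefore choose $x(\epsilon)$ so that $\mu=\Pi^{1/3}$. For small $\epsilon>0$, all three roots then have modulus $\Pi^{1/3}<1$. The other three multipliers are close to $b<1$. The fixed point is linearly stable, and so it persists under perturbation. ∎

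## VII. Conclusion

In the region (5), the line $\alpha=1$ is an exact phase boundary of the embedded ABC map. Three-dimensional volumes contract along every aerosol orbit and expand along every bubble orbit. When one amplitude vanishes, the same line is the boundary of hyperchaos. Hyperchaos can nevertheless be lost on open sets of initial conditions for arbitrarily small $C$, so it is not a general property of the bubble regime.

Both the expansion and the trapping come from the non-periodic term $\epsilon X$ in (1). They are properties of this map and should not be transferred to the Maxey-Riley equation, in which light particles also cluster [2].

Our results do not determine the sign of $\lambda_2$ for typical orbits at exactly $(2,1.3,0.05)$ outside the region (7). The counterexamples require tuned amplitudes and may occupy very thin parameter sets, so they are compatible with the numerical diagram of Ref. [6]. The crises and riddled basins reported there also remain to be established rigorously.
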